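\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}

\title[Fiber bundles over amenable bases]{Domination and simplicial volume for fiber bundles over amenable bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R10, 57R67, 53C23, 55M25}
\keywords{Simplicial volume, fiber bundle, amenable group, domination, surgery transfer}

\begin{document}

\begin{abstract}
Let $X$ be a product of closed hyperbolic manifolds, each of which is even-dimensional, three-dimensional, or arithmetic of simplest type. Let $B$ be a closed $d$-manifold with amenable fundamental group. We prove that $X$ is dominated by a fiber bundle over a finite cover of $B$ if and only if $B$ virtually dominates the $d$-torus and at least $d$ factors of $X$ have odd dimension. Nothing is assumed about the fiber. The fiber dimensions that occur are exactly $2d$ and those from $2d+2$ on, a pattern whose first gaps are the vanishing theorems of Bowden and of Bucher and Neofytidis. We also prove that the fundamental class of a bundle over a solvmanifold of exponential growth vanishes in the rational homology of every virtually compact special group. This gives vanishing of the simplicial volume for fibers of arbitrarily large dimension. Both proofs factor the surgery transfer of the bundle through an algebra of polynomial growth.
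\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds are smooth, closed and oriented, and fiber bundles are smooth, with connected fiber and base. The simplicial volume $\|E\|$ of a manifold $E$ is the $\ell^1$-semi-norm of its real fundamental class~\cite{Gr1}. We say that $E$ \emph{dominates} a manifold $X$ of the same dimension if there is a map $E\to X$ of non-zero degree, and that it \emph{virtually dominates} $X$ if a finite cover of $E$ does. If $E$ dominates $X$, then $\|E\|\geq\|X\|$. A basic way of proving that $\|E\|>0$ is therefore to show that $E$ dominates a product of hyperbolic manifolds.

A bundle has zero simplicial volume if its fiber has positive dimension and amenable fundamental group~\cite{Gr1}. The same assumption on the base is not enough, as fibered hyperbolic 3-manifolds show. This led Bucher and Neofytidis~\cite{BN} to the following problem.

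\begin{que}\label{q:main}
Which bundles with fiber of dimension at least three, over a base with amenable fundamental group, have zero simplicial volume?
\end{que}

Write $q$ for the dimension of the fiber and $d\geq1$ for that of the base. Vanishing was proved by Bowden~\cite{Bow} for $q=2$ and $d\geq2$, by Bucher and Neofytidis~\cite{BN} for $q=3$ and $d=1$, and by L\"oh and Moraschini~\cite{LM} for fibers with small amenable covers. In the other direction, Kastenholz and Reinhold~\cite{KR} showed that every rational homology class of a finitely presented group, in odd degree at least seven, has a multiple represented by a mapping torus. Products of mapping tori give bundles over higher tori with positive simplicial volume. These results leave open whether essentially different bases can occur, and how small the fiber can be.

We answer both questions for bundles that dominate products of the following manifolds. Call a connected manifold of positive dimension \emph{standard} if it is
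\begin{itemize}
\item[(a)] a locally symmetric space of non-compact type with non-zero Euler characteristic,
\item[(b)] a hyperbolic 3-manifold, or
\item[(c)] an odd-dimensional hyperbolic manifold which has virtually compact special fundamental group and contains a closed immersed totally geodesic hypersurface.
\end{itemize}
Class (a) contains all even-dimensional real hyperbolic manifolds, and all complex, quaternionic and Cayley hyperbolic manifolds. Class (c) contains all odd-dimensional arithmetic hyperbolic manifolds of simplest type~\cite{BHW}. Our main result is:

\begin{thm}\label{t:main}
Let $X$ be a product of standard manifolds, $b$ of which have odd dimension. Let $B$ be a connected $d$-manifold with amenable fundamental group. Then $X$ is dominated by a bundle over a finite cover of $B$ if and only if
\begin{enumerate}
\item $B$ virtually dominates the torus $T^d$, and
\item $d\leq b$.
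\end{enumerate}
\end{thm}

The second condition determines the possible dimensions:

\begin{cor}\label{c:dim}
Let $d\geq1$. There is a bundle with $q$-dimensional fiber, over a $d$-manifold with amenable fundamental group, that dominates a product of standard manifolds if and only if
\[
q=2d\qquad\text{or}\qquad q\geq 2d+2 .
\]
\end{cor}

The theorem of Bowden lies in the excluded range $q<2d$, and that of Bucher and Neofytidis on the excluded line $q=2d+1$. For a single factor we find that the realization theorem of Kastenholz and Reinhold has no analogue over any other amenable base:

\begin{cor}\label{c:one}
A standard manifold $X$ is dominated by a bundle over a given manifold $B$, of positive dimension and with amenable fundamental group, if and only if $B=S^1$ and $\dim X$ is odd.
\end{cor}

The first condition in Theorem~\ref{t:main} rules out many bases, however large the fiber is. Among them are all 3-manifolds with the geometry $Nil^3$ or $Sol^3$. The theorem also restricts bundles over non-amenable bases:

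\begin{cor}\label{c:base}
Suppose that a bundle over $B$ dominates a product of standard manifolds, $b$ of which have odd dimension.
\begin{enumerate}
\item If $B$ is aspherical and $\pi_1(B)$ is virtually polycyclic, then $\pi_1(B)$ is virtually abelian.
\item If $B$ is a product of arbitrary manifolds, then at most $b$ of them have odd dimension.
\end{enumerate}
\end{cor}

For solvable bases of exponential growth we can treat all homology classes of a much larger family of groups:

\begin{thm}\label{t:special}
Let $E$ be a bundle over an aspherical manifold whose fundamental group is virtually polycyclic but not virtually nilpotent. If $\Gamma$ is a virtually compact special group, then every map $E\to B\Gamma$ sends $[E]$ to zero in $H_*(\Gamma;\Q)$.
\end{thm}

The two theorems give the following answers to Question~\ref{q:main}.

\begin{cor}\label{c:vanish}
Let $M$ be a connected manifold whose fundamental group $\Gamma$ has trivial center and finite outer automorphism group. Every $M$-bundle over $B$ has zero simplicial volume in each of the following cases:
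\begin{enumerate}
\item $\Gamma$ is virtually compact special and $B$ is a base as in Theorem~\ref{t:special};
\item $\Gamma\cong\pi_1(X)$ and $\dim M+\dim B=\dim X$, where $X$ and $B$ are as in Theorem~\ref{t:main} and one of its two conditions fails.
\end{enumerate}
\end{cor}

\begin{rem}
We do not settle Question~\ref{q:main} for arbitrary fundamental groups. In particular, we do not know whether $\|E\|>0$ alone implies condition (1) of Theorem~\ref{t:main} and the dimension restrictions of Corollary~\ref{c:dim}. Nor does Theorem~\ref{t:main} cover odd-dimensional hyperbolic manifolds outside the classes (b) and (c). Its proof does apply to factors that virtually dominate a standard manifold, such as branched covers of standard manifolds.
\end{rem}

Theorem~\ref{t:main} follows from a statement with no hypothesis on the fundamental group of the fiber. By an \emph{equal rank group} we mean the group $G$ of real points of a simply connected semisimple algebraic group, possibly trivial, whose maximal compact subgroup has the same rank as the complexification of $G$. For $\rho\colon\pi_1(E)\to G$ and $\kappa\in H^*(BG;\Q)$, let $\kappa(\rho)$ be the corresponding characteristic class of the flat $G$-bundle.

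\begin{thm}\label{t:general}
Let $E$ be an $n$-manifold that fibers over a $d$-manifold $B$, where $\pi_1(B)$ has no non-abelian free subgroup. Suppose that
\[
\langle \kappa(\rho)\cup u_1\cup\cdots\cup u_b,[E]\rangle\neq0
\]
for a representation $\rho$ into an equal rank group $G$, a class $\kappa\in H^{n-b}(BG;\Q)$ and classes $u_1,\dots,u_b\in H^1(E;\Z)$. Then $B$ virtually dominates $T^d$, and $d\leq b$.
\end{thm}

For trivial $G$, this says that if $E$ dominates a torus, then so does a finite cover of $B$.

The case $b=0$ goes back to Lusztig's signature theorem for flat indefinite Hermitian bundles~\cite{Lus}, which Gromov~\cite[\S$8\frac12$]{Gr2} used to bound Morse numbers from below. Manin, Tshishiku and Weinberger~\cite{MTW} have recently proved such bounds for the spaces in (a). Our other main tool is the algebraic surgery transfer of L\"uck and Ranicki~\cite{LR1}, from which they derived vanishing results in~\cite{LR2}.

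The new step is to study the algebra generated by the monodromy on the twisted chain complex of the fiber. The classes $u_i$ make it a subalgebra of a finite algebra over the Laurent polynomials in $b$ variables. After passing to a finite cover, the Tits alternative makes it commutative modulo a nilpotent ideal, and $L$-theory does not see that ideal. The signature class of $B$ must then survive in a commutative ring of dimension at most $b$, which gives both conclusions.

\subsection*{Outline}
Section~\ref{s:prelim} recalls what we need from $L$-theory. Theorem~\ref{t:general} is proved in Section~\ref{s:general}, Theorem~\ref{t:main} in Section~\ref{s:main} and Theorem~\ref{t:special} in Section~\ref{s:special}. The corollaries are deduced in Section~\ref{s:cor}.

\section{Preliminary observations}\label{s:prelim}

Let $F\to E\to B$ be a bundle, with $\dim F=q$, $\dim B=d$ and $n=q+d$. A connected finite cover of $E$ is again a bundle with connected fiber, over a finite cover of $B$. For a smooth map $Z\to B$ from a $d$-manifold, let $E_Z\to Z$ be the pulled back bundle. The map $E_Z\to E$ has the same degree as $Z\to B$.

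By Serre's finiteness theorem for stable homotopy groups, every CW-complex $K$ satisfies
\begin{equation}\label{e:serre}
\Omega_d^{\mathrm{fr}}(K)\otimes\Q\cong H_d(K;\Q).
\end{equation}
In particular, every connected manifold is dominated by a connected stably framed one.

\subsection{$L$-theory}
For a ring with involution $A$, let $L_m(A)$ denote Wall's quadratic $L$-group \emph{tensored with} $\Q$. These groups are 4-periodic and independent of decorations. Involutions on complex algebras are conjugate-linear. We use four known results.

\medskip
\noindent(L1) \emph{The signature class}~\cite{Ra2}. Fix a degree one normal map onto $S^8$ with non-zero surgery obstruction. For an $m$-manifold $M$ with a map to $B\pi$, let $\sigma(M)\in L_m(\Z\pi)$ be the surgery obstruction of the product of this normal map with $M$. This is a non-zero multiple of the symmetric signature. It is additive, natural in $\pi$ and invariant under bordism over $B\pi$. By the product formula, it is represented by a Poincar\'e complex whose underlying complex is a shifted finite sum of copies of $C_*(M;\Z\pi)$.

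\medskip
\noindent(L2) \emph{Splitting}~\cite{Sh,Ra1}. There is a natural isomorphism $L_m(A[\Z])\cong L_m(A)\oplus L_{m-1}(A)$, for which it suffices to invert $2$. For $M\to B\pi\times S^1$, the second component of $\sigma(M)$ is $\pm\sigma(W)$, where $W$ is the preimage of a regular value in $S^1$.

\medskip
\noindent(L3) \emph{Nilpotent ideals}~\cite{Wa}. If $I\subset A$ is a nilpotent ideal invariant under the involution, then $L_m(A)\to L_m(A/I)$ is an isomorphism.

\medskip
\noindent(L4) \emph{The surgery transfer}~\cite{LR1}. Let $\phi\colon\Z\pi_1(E)\to A$ be a homomorphism of rings with involution, and let $C=C_*(F;A)$, a finite free complex. Let $\cE$ be the opposite of the ring of homotopy classes of chain maps $C\to C$. Taking adjoints with respect to Poincar\'e duality is an involution on $\cE$, and fiber transport gives a homomorphism of rings with involution $U\colon\Z\pi_1(B)\to\cE$. There is a homomorphism $\mu\colon L_d(\cE)\to L_n(A)$ such that, for every $d$-manifold $Z\to B$,
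\[
\phi_*\sigma(E_Z)=\mu\bigl(U_*\sigma(Z)\bigr).
\]
For $A=\Z\pi_1(E)$, this is the theorem of L\"uck and Ranicki that the geometric and algebraic transfers agree, applied to the normal map in (L1). The general case follows from the naturality of the algebraic transfer under change of rings.

\subsection{The algebra of the monodromy}
From now on, the ring $A$ in (L4) is an algebra over $k=\Q$ or $\C$, and we extend $U$ linearly to $k\pi_1(B)$.

\begin{lem}\label{l:survive}
Let $B'$ be a finite cover of $B$ with fundamental group $Q$, and put $\Lambda=U(kQ)$. Let $I\subset\Lambda$ be a nilpotent ideal invariant under the involution, and let $K$ be a normal subgroup of $Q$ with $U(K)\subset 1+I$. Suppose that $Z\to B'$ is a map from a stably framed $d$-manifold with $\phi_*\sigma(E_Z)\neq0$. Then $\sigma(Z)$ has non-zero image under
\[
L_d(\Z Q)\longrightarrow L_d(k[Q/K])\longrightarrow L_d(\Lambda/I),
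\]
and $[B']$ has non-zero image in $H_d(Q/K;\Q)$.
\end{lem}

\begin{proof}
The restriction of $U$ to $\Z Q$ factors through $\Lambda$. So the image of $\sigma(Z)$ in $L_d(\Lambda)$ is non-zero by (L4), and it stays non-zero in $L_d(\Lambda/I)$ by (L3). If $[B']$ vanished in $H_d(Q/K;\Q)$, then so would $[Z]$. By \eqref{e:serre}, a multiple of $Z$ would bound over $B(Q/K)$, and $\sigma(Z)$ would vanish in $L_d(k[Q/K])$.
\end{proof}

A $k$-algebra has \emph{growth of degree at most $b$} if, for each finite subset, the products of at most $N$ of its elements span a space of dimension $O(N^b)$. This property passes to subalgebras, quotients, opposite algebras, matrix algebras and finite products. The chain maps $C\to C$ form a subalgebra of a finite product of matrix algebras over $A$. We therefore have:

\begin{lem}\label{l:growth}
If $A$ has growth of degree at most $b$, then so do $\cE$, $\Lambda$ and all quotients of $\Lambda$. \qed
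\end{lem}

\subsection{Twisted signatures}
Let $W$ be a $2l$-manifold and $V$ a flat complex vector bundle on $W$ with a parallel non-degenerate Hermitian form. The cup product gives a Hermitian form on $H^l(W;V)$, after multiplication by $i$ if $l$ is odd. Denote its signature by $\sign(W;V)$. Choose an orthogonal splitting $V=V^+\oplus V^-$ into a positive and a negative definite subbundle, which need not be flat. By Lusztig and Meyer~\cite{Lus,Mey},
\begin{equation}\label{e:lusztig}
\sign(W;V)=\pm2^l\,\langle \ch(V^+-V^-)\cup\mathcal L(W),[W]\rangle .
\end{equation}
Here the sign depends only on $l$, and $\mathcal L(W)$ is a power series in the Pontryagin classes with constant term $1$.

We also write $V$ for the fiber of this bundle, and give $\End(V)$ the adjoint involution. The number $\sign(W;V)$ is the value of a homomorphism $L_{2l}(\End(V))\to\Q$ on the image of $\sigma(W)$ under the holonomy.

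\section{Proof of Theorem \ref{t:general}}\label{s:general}

We need three lemmas. The first expresses characteristic classes through Hermitian bundles.

\begin{lem}\label{l:char}
Let $G$ be an equal rank group and $\kappa\in H^{2l}(BG;\Q)$. There are finite-dimensional representations $V_j$ of $G$ with invariant non-degenerate Hermitian forms, and $a_j\in\C$, such that
\[
\sum_j a_j\ch(V_j^+-V_j^-)=\kappa+(\text{terms of degree greater than }2l).
\]
\end{lem}

\begin{proof}
The group $G$ is connected. Let $K$ be a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak m$ the Cartan decomposition, and $G_u\supset K$ the compact form with Lie algebra $\mathfrak k\oplus i\mathfrak m$. A maximal torus $T$ of $K$ is maximal in $G_u$. The Cartan involution of $G_u$ fixes $T$ pointwise, so it is conjugation by some $s\in T$. Thus $K$ is the centralizer of $s$ in $G_u$, and $s^2$ is central. The stabilizer of $s$ in the Weyl group $\mathsf W$ of $G_u$ is therefore the Weyl group $\mathsf W_K$ of $K$.

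Let $V$ be an irreducible representation of $G_u$, with an invariant inner product $(\cdot,\cdot)$. It extends to the complexification, and hence is a representation of $G$. The element $s^2$ acts by a scalar $c^2$ with $|c|=1$. The operator $J=c^{-1}s$ is a self-adjoint involution. It commutes with $\mathfrak k$, which acts by skew-adjoint operators, and anticommutes with $\mathfrak m$, which acts by self-adjoint operators. So the Hermitian form $(Jv,w)$ is $G$-invariant, and we may take $V^\pm$ to be the eigenspaces of $J$.

Identify $H^*(BG;\C)=H^*(BK;\C)$ with the $\mathsf W_K$-invariant polynomials on the Lie algebra of $T$. If $\chi_V$ is the character of $V$, then $\ch(V^+-V^-)$ is the Taylor series of
\[
x\longmapsto c^{-1}\chi_V(s\exp x).
\]
By the Chinese remainder theorem, there is a Laurent polynomial $f$ on $T$ whose $l$-jet is $\kappa/|\mathsf W_K|$ at $s$ and zero at all other points of the orbit $\mathsf Ws$. The function $\sum_{w\in\mathsf W}f\circ w$ has $l$-jet $\kappa$ at $s$. It is $\mathsf W$-invariant, so it is a linear combination of irreducible characters of $G_u$.
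\end{proof}

The second lemma is the only place where the hypothesis on $\pi_1(B)$ is used.

\begin{lem}\label{l:tits}
Let $\cE$ be an algebra over $R=\C[\Z^b]$ which is finitely generated as an $R$-module. Let $\pi$ be a finitely generated group with no non-abelian free subgroup, and let $U\colon\pi\to\cE^\times$ be a homomorphism. Then $\pi$ has a subgroup $Q$ of finite index such that the elements $U(g)-1$, $g\in[Q,Q]$, generate a nilpotent ideal of $U(\C Q)$.
\end{lem}

\begin{proof}
The ring $\cE$ is Noetherian, so it has finitely many minimal prime ideals $\fp_i$, and their intersection is nilpotent. The prime ring $\cE/\fp_i$ is torsion-free over the image of $R$, which is a central domain. It thus embeds in a finite-dimensional algebra over the fraction field of that domain, and hence in a matrix algebra over an algebraically closed field of characteristic zero.

By the Tits alternative~\cite{Ti}, the image of $\pi$ in each of these matrix algebras is virtually solvable. By the Lie--Kolchin theorem, some subgroup $Q$ of finite index is upper triangular in all of them, with respect to suitable bases. The ideal in the statement then maps to strictly upper triangular matrices. So a power of it lies in $\bigcap\fp_i$, and it is nilpotent.
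\end{proof}

The third lemma says that the signature class of a torus dies in every proper quotient of its group algebra.

\begin{lem}\label{l:torus}
Let $J\neq0$ be an ideal of $\C[\Z^d]$ invariant under the involution. Then $\sigma(T^d)$ has zero image in $L_d(\C[\Z^d]/J)$.
\end{lem}

\begin{proof}
A unitary character $\chi$ of $\Z^d$ defines an automorphism $\theta_\chi(g)=\chi(g)^{-1}g$ of the ring with involution $\C[\Z^d]$. We claim that $\theta_\chi$ acts trivially on $L_d(\C[\Z^d])$. By (L2), the Wall group of $\C[\Z^d]$ with $2$ inverted is a finitely generated free $\Z[\frac12]$-module. Its automorphism group is residually finite. The group of unitary characters is divisible, so it has no non-trivial finite quotient, and the claim follows.

Unitary characters are Zariski dense in $(\C^\times)^d$. We can therefore choose $\chi$ such that $\chi\colon\C[\Z^d]\to\C$ does not vanish on $J$. The complex $C_*(T^d;\C[\Z^d])$ is a free resolution of the trivial module, and $\theta_\chi$ turns it into a free resolution of $\C[\Z^d]/\ker\chi$. After tensoring with $\C[\Z^d]/J$, its homology is annihilated by $J+\ker\chi=\C[\Z^d]$. The resulting finite free complex is acyclic, hence contractible. By (L1), the class $\sigma(T^d)=(\theta_\chi)_*\sigma(T^d)$ has zero image.
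\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
The rational cohomology of $BG$ lies in even degrees, so $n-b=2l$. Let $u\colon E\to T^b$ be a smooth map representing $u_1,\dots,u_b$. Choose a connected stably framed $d$-manifold $Z$ and a map $Z\to B$ of non-zero degree. Let $W\subset E_Z$ be the preimage of a regular value of $E_Z\to E\to T^b$. Then
\[
\langle\kappa(\rho),[W]\rangle=\pm\deg(Z\to B)\,\langle\kappa(\rho)\cup u_1\cup\cdots\cup u_b,[E]\rangle\neq0 .
\]
For the representations $V_j$ of Lemma~\ref{l:char}, formula \eqref{e:lusztig} gives
\[
\sum_j a_j\sign(W;V_j)=\pm2^l\langle\kappa(\rho),[W]\rangle .
\]
So one of them, say $V$, satisfies $\sign(W;V)\neq0$. Put
\[
A=\End(V)[\Z^b],\qquad \phi\colon\Z\pi_1(E)\to A,\quad \phi(g)=\rho(g)\cdot u_*(g).
\]
Applying (L2) $b$ times gives a homomorphism $L_n(A)\to L_{2l}(\End(V))$ which takes $\phi_*\sigma(E_Z)$ to the image of $\pm\sigma(W)$. Hence
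\begin{equation}\label{e:nonzero}
\phi_*\sigma(E_Z)\neq0 .
\end{equation}
By \eqref{e:lusztig}, twisted signatures are multiplicative under finite covers. So \eqref{e:nonzero} also holds for every finite cover of $Z$.

Consider the ring $\cE$ of (L4). The central Noetherian subring $R=\C[\Z^b]$ of $A$ acts on $C$, and $\cE$ is a subquotient of the finitely generated $R$-module $\mathrm{Hom}_A(C,C)$. Thus Lemma~\ref{l:tits} applies to $\pi_1(B)$. Let $Q$ be the subgroup it provides, $B'$ the corresponding cover of $B$, and $I\subset\Lambda=U(\C Q)$ the nilpotent ideal. The involution takes $U(g)-1$ to $U(g^{-1})-1$, so it preserves $I$. Replace $Z$ by a connected finite cover whose map to $B$ lifts to $B'$. We can now apply Lemma~\ref{l:survive} with $K=[Q,Q]$. Write $H=Q/[Q,Q]$ and $S=\Lambda/I$.

First, $[B']$ is non-zero in $H_d(H;\Q)$. The ring $H^*(H;\Q)$ is generated in degree one, so there are $d$ classes in $H^1(B';\Z)$ with non-zero product. They define a map $B'\to T^d$ of non-zero degree.

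Second, $\sigma(Z)$ has non-zero image in $L_d(S)$. The space $H_d(H;\Q)$ is spanned by the images of $[T^d]$ under homomorphisms $\Z^d\to H$. Both $Z$ and $T^d$ are stably framed. By \eqref{e:serre} and bordism invariance, the image of $\sigma(Z)$ in $L_d(\C H)$ is therefore a rational combination of images of $\sigma(T^d)$. So there is a homomorphism $\Z^d\to H$ for which $\sigma(T^d)$ has non-zero image in $L_d(S)$. By Lemma~\ref{l:torus}, the composition $\C[\Z^d]\to\C H\to S$ is injective. On the other hand, $A$ has growth of degree at most $b$, and so does $S$ by Lemma~\ref{l:growth}. It follows that $d\leq b$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{The conditions are necessary}

\begin{lem}\label{l:odd}
An odd-dimensional standard manifold $X$ virtually dominates $Y\times S^1$ for some even-dimensional hyperbolic manifold $Y$.
\end{lem}

\begin{proof}
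The group $\pi_1(X)$ is virtually compact special and has a quasiconvex subgroup isomorphic to $\pi_1(Y)$, for a hyperbolic manifold $Y$ with $\dim Y=\dim X-1$. In case (b) these are the theorems of Agol~\cite{Ag} and of Kahn and Markovic~\cite{KM}. In case (c) they hold by assumption.

Quasiconvex subgroups of compact special hyperbolic groups are virtual retracts~\cite{HW}. After replacing $X$ and $Y$ by finite covers, we may thus assume that $\pi_1(Y)$ is a retract of $\pi_1(X)$. The retraction is induced by a map $r\colon X\to Y$, and $r^*$ is injective on rational cohomology. Let $\omega$ be the top class of $Y$. By Poincar\'e duality, there is $u\in H^1(X;\Z)$ with $r^*\omega\cup u\neq0$. Then $(r,u)\colon X\to Y\times S^1$ has non-zero degree.
\end{proof}

Now let $X$ be as in Theorem~\ref{t:main}, and suppose that it is dominated by a bundle $E$ over a finite cover of $B$. Conditions (1) and (2) are unaffected by passing to finite covers. By Lemma~\ref{l:odd}, we may assume that there is a map
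\[
f\colon E\longrightarrow Y\times T^b
\]
of non-zero degree, where $Y$ is a locally symmetric space of non-compact type with $\chi(Y)\neq0$.

Write the universal cover of $Y$ as $G/K$, where $G$ is the group of real points of a simply connected semisimple algebraic group. By Hirzebruch proportionality, the compact dual of $G/K$ has non-zero Euler characteristic, so $G$ is an equal rank group. A subgroup of finite index in $\pi_1(Y)$ lies in $G/Z(G)$. Its preimage in $G$ is finitely generated and linear, hence virtually torsion-free. So after a further finite cover we have $\pi_1(Y)\subset G$.

The tangent bundle of $Y$ is associated with a reduction to $K$ of the flat $G$-bundle. Its Euler class is therefore given by a class $\kappa\in H^{\dim Y}(BK;\Q)=H^{\dim Y}(BG;\Q)$. Let $\rho\colon\pi_1(E)\to G$ be induced by $f$, and let $u_1,\dots,u_b$ be pulled back from a basis of $H^1(T^b;\Z)$. Then
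\[
\langle\kappa(\rho)\cup u_1\cup\cdots\cup u_b,[E]\rangle=\pm\deg(f)\,\chi(Y)\neq0 .
\]
Amenable groups have no non-abelian free subgroups, so Theorem~\ref{t:general} gives (1) and (2).

\subsection{The conditions are sufficient}
This direction holds for arbitrary factors. It rests on a consequence of the open book theorem; compare~\cite[Theorem A]{KR}.

\begin{lem}\label{l:book}
A product of connected manifolds, at least $d$ of which have odd dimension, is dominated by a bundle over $T^d$.
\end{lem}

\begin{proof}
By taking products, it is enough to show that a connected odd-dimensional manifold $X$ is dominated by a bundle over the circle. This is clear if $X=S^1$. Otherwise $X$ has an open book decomposition, by Alexander's theorem in dimension three and by the work of Lawson and Quinn in higher dimensions; see~\cite{Qu}. If the binding is empty, then $X$ itself fibers over the circle.

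In general, let $P$ be the page and $\varphi$ the monodromy, which is the identity near $\partial P$. Then $X$ is the quotient of the mapping torus $T_\varphi$ obtained by collapsing each circle $\{x\}\times S^1$ with $x\in\partial P$. The mapping torus of $\varphi\cup\mathrm{id}$ on the double of $P$ is $T_\varphi\cup(P\times S^1)$. Send $T_\varphi$ to $X$ by the quotient map, and project $P\times S^1$ onto one fixed page. These maps agree on $\partial P\times S^1$. A point outside the fixed page has exactly one preimage, so the degree is $\pm1$.
\end{proof}

Assume (1) and (2). By Lemma~\ref{l:book}, $X$ is dominated by a bundle $E_0\to T^d$. Pull it back along a map $B'\to T^d$ of non-zero degree, where $B'$ is a finite cover of $B$. The resulting bundle dominates $E_0$, and hence $X$. This completes the proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem \ref{t:special}}\label{s:special}

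\subsection{Reduction to nilpotent groups}
The next lemma is a rational analogue of goodness in the sense of Serre~\cite[I.2.6]{Se}, and its proof follows the usual pattern for that notion.

\begin{lem}\label{l:good}
Let $\Gamma'$ be a subgroup of finite index in a finitely generated right-angled Artin group $\Gamma$. Every class in $H^m(\Gamma';\Q)$ is pulled back from a virtually nilpotent quotient of $\Gamma'$.
\end{lem}

\begin{proof}
Call a finite-dimensional rational representation \emph{tame} if a subgroup of finite index acts unipotently. Tameness is preserved by tensor products, duals, quotients, extensions and pullbacks. The image of a group in a tame representation is virtually nilpotent.

We first show that for $M$ tame, $m\geq1$ and $c\in H^m(\Gamma;M)$, there is a tame representation $N$ with an invariant vector $v\neq0$ such that $c\otimes v=0$ in $H^m(\Gamma;M\otimes N)$.

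If $m=1$, then $c$ is an extension $0\to M\to M'\to\Q\to0$. Take $N$ to be the dual of $M'$ and $v$ the projection $M'\to\Q$. The class $c\otimes v\in\mathrm{Ext}^1_\Gamma(M',M)$ is the pullback of this extension along its own projection, so it vanishes.

If $m\geq2$, we use induction on the number of generators, the trivial group being clear. Removing a generator writes $\Gamma$ as an HNN extension of $\Gamma_1$ over $\Gamma_0$. Both are right-angled Artin groups with fewer generators, and both are retracts of $\Gamma$. There is an exact sequence, natural in $M$,
\[
H^{m-1}(\Gamma_0;M)\overset{\delta}{\longrightarrow}H^m(\Gamma;M)\longrightarrow H^m(\Gamma_1;M).
\]
Choose a pair $(N_1,v_1)$ for the restriction of $c$ to $\Gamma_1$, and let $\Gamma$ act on $N_1$ through the retraction. Then $c\otimes v_1=\delta c'$ for some $c'\in H^{m-1}(\Gamma_0;M\otimes N_1)$. Choose a pair $(N_0,v_0)$ for $c'$ in the same way. Then $c\otimes v_1\otimes v_0=0$, as required.

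Next we show, by induction on $m$, that each $c\in H^m(\Gamma;M)$ with $M$ tame is inflated from a virtually nilpotent quotient of $\Gamma$. This is clear for $m=0$. For $m\geq1$, choose $(N,v)$ as above and form the exact sequence
\[
0\longrightarrow M\overset{\otimes v}{\longrightarrow} M\otimes N\longrightarrow M''\longrightarrow0 .
\]
The class $c$ is the image of some $c''\in H^{m-1}(\Gamma;M'')$ under the connecting homomorphism. By induction, there is a virtually nilpotent quotient from which $c''$ is inflated. Enlarging it, we may assume that all three representations factor through it. Then $c$ is inflated from the same quotient. The lemma follows from Shapiro's lemma, with $M=\Q[\Gamma/\Gamma']$.
\end{proof}

\subsection{Polycyclic groups in algebras of polynomial growth}
We use the following results of Roseblade~\cite[Theorems C1 and C2]{Ro}. A virtually polycyclic group has an \emph{orbitally sound} subgroup of finite index, and this property passes to quotients. Let $H$ be orbitally sound, and let $\Delta\subset H$ be the subgroup of elements with finitely many conjugates. If $\fp$ is a prime ideal of $\Q H$ such that $H$ embeds in $\Q H/\fp$, then $\fp=(\fp\cap\Q\Delta)\,\Q H$.

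\begin{lem}\label{l:poly}
Let $Q$ be an orbitally sound virtually polycyclic group, and let $\Lambda$ be a quotient of $\Q Q$ of polynomial growth. Then the prime radical $I$ of $\Lambda$ is nilpotent, and the image of $Q$ in $\Lambda/I$ is virtually nilpotent.
\end{lem}

\begin{proof}
The ring $\Q Q$ is Noetherian, so $I$ is nilpotent and is the intersection of finitely many prime ideals. It is therefore enough to treat the image $H$ of $Q$ in one prime quotient of $\Lambda$. Write this quotient as $\Q H/\fp$.

Since $\fp=(\fp\cap\Q\Delta)\,\Q H$, representatives of distinct cosets of $\Delta$ are linearly independent in $\Q H/\fp$. Hence the virtually polycyclic group $H/\Delta$ has polynomial growth, so it is virtually nilpotent. The group $\Delta$ is finitely generated, so its centralizer has finite index in $H$. This centralizer is a central extension of a subgroup of $H/\Delta$. Thus $H$ is virtually nilpotent.
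\end{proof}

\begin{proof}[Proof of Theorem \ref{t:special}]
Suppose that $[E]$ has non-zero image in $H_n(\Gamma;\Q)$. A subgroup of finite index in $\Gamma$ is a retract of a subgroup of finite index in a finitely generated right-angled Artin group~\cite{HW}. Replace $E$ by a suitable component of the corresponding finite cover, and $B$ accordingly. By Lemma~\ref{l:good}, there is then a homomorphism from $\pi_1(E)$ to a finitely generated virtually nilpotent group $P$ such that $[E]$ is non-zero in $H_n(P;\Q)$. Let $\phi\colon\Z\pi_1(E)\to A=\Q P$ be the induced map.

Let $B'$ be a finite cover of $B$ with orbitally sound fundamental group $Q$, and let $Z\to B'$ be a map of non-zero degree from a stably framed manifold. Then $[E_Z]$ is also non-zero in $H_n(P;\Q)$. The Novikov conjecture holds for the amenable group $P$~\cite{HK}. That is, the assembly map $\bigoplus_jH_{n-4j}(P;\Q)\to L_n(\Z P)$, which takes the homology $L$-class of a manifold to a non-zero multiple of its signature class, is injective. Moreover $L_n(\Z P)\cong L_n(\Q P)$, as our $L$-groups are rational~\cite[\S22]{Ra3}. Hence $\phi_*\sigma(E_Z)\neq0$.

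The algebra $\Q P$ has polynomial growth, and so does $\Lambda=U(\Q Q)$ by Lemma~\ref{l:growth}. Its prime radical $I$ is invariant under the involution. Let $K$ be the kernel of $Q\to(\Lambda/I)^\times$. By Lemma~\ref{l:poly}, $I$ is nilpotent and $Q/K$ is virtually nilpotent. By Lemma~\ref{l:survive}, $H_d(Q/K;\Q)\neq0$.

Since $B'$ is aspherical, $Q$ is torsion-free of Hirsch length $d$. It is not virtually nilpotent, so $K$ is non-trivial and hence infinite. Thus $Q/K$ has Hirsch length less than $d$, and $H_d(Q/K;\Q)=0$. This is a contradiction.
\end{proof}

\section{Proofs of Corollaries}\label{s:cor}

\subsection{Dimensions}

\begin{proof}[Proof of Corollary \ref{c:dim}]
Suppose that such a bundle dominates a product of standard manifolds of dimensions $n_1,\dots,n_m\geq2$. By Theorem~\ref{t:main}, we may assume that $n_1,\dots,n_d$ are odd. Since $q+d=\sum n_i$,
\[
q-2d=\sum_{i\leq d}(n_i-3)+\sum_{i>d}n_i .
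\]
Each summand is zero or at least two, so the same holds for $q-2d$.

Conversely, a product of $d$ fibered hyperbolic 3-manifolds is a bundle over $T^d$ with $q=2d$. For $q\geq2d+2$, multiply it by an arithmetic hyperbolic manifold of simplest type of dimension $q-2d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
Here $b\leq1$, so $1\leq d\leq b$ forces $d=b=1$. The converse is Lemma~\ref{l:book}.
\end{proof}

\subsection{Bases}

\begin{proof}[Proof of Corollary \ref{c:base}]
(1) By Theorem~\ref{t:main}, a finite cover $B'$ of $B$ has a map of non-zero degree to $T^d$. The image of $\pi_1(B')\to\Z^d$ has finite index. As $\pi_1(B')$ is torsion-free of Hirsch length $d$, the kernel is trivial.

(2) Suppose that $B$ has $c$ odd-dimensional factors. By Lemma~\ref{l:book}, it is dominated by a bundle $Z\to T^c$. If $E$ is the given bundle, then $E_Z\to Z\to T^c$ is a proper submersion, hence a bundle, and $E_Z$ dominates $E$. Theorem~\ref{t:main} gives $c\leq b$.
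\end{proof}

\subsection{Vanishing of the simplicial volume}

\begin{proof}[Proof of Corollary \ref{c:vanish}]
Let $E$ be an $M$-bundle over $B$. The kernel of $\Gamma\to\pi_1(E)$ is the image of $\pi_2(B)$, which is central and hence trivial. The simplicial volume is multiplicative under finite covers, so we may assume that the outer action of $\pi_1(B)$ on $\Gamma$ is trivial. Since $\Gamma$ has trivial center, we then have $\pi_1(E)\cong\Gamma\times\pi_1(B)$.

Let $f\colon E\to B\Gamma$ induce the projection. It is surjective on fundamental groups with amenable kernel, so $\|E\|=\|f_*[E]\|_1$ by Gromov's mapping theorem~\cite[Section 3.1]{Gr1}. In case (1), $f_*[E]=0$ by Theorem~\ref{t:special}. In case (2), we may take $B\Gamma=X$, and $f$ has degree zero by Theorem~\ref{t:main}.
\end{proof}

\end{document}
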